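# A direct proof of the resolvent criterion for operators affiliated with a C\*-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gebhardt and Schmüdgen proved that a closed operator with non-empty resolvent set is affiliated with a C\*-algebra if and only if its resolvent and the adjoint of its resolvent are multipliers with dense range. We derive both implications in a few lines from one factorization of the resolvent. The proof uses no theorem about affiliated operators or Hilbert modules, and no states or representations. An appendix gives a short proof of the same authors' $(a,a_*,b)$-parametrization of graph regular operators.

## 1. The theorem and its earlier proofs

Let $A\subseteq B(H)$ be a nondegenerate C\*-algebra. Its multiplier algebra is
$$M=\{x\in B(H): xA\subseteq A,\ x^*A\subseteq A\}.$$
For a closed densely defined operator $t$ on $H$, put
$$q=(1+t^*t)^{-1/2},\qquad z=tq .$$
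We use the standard Hilbert space facts underlying this definition [Sch, Ch. 7]. The operator $q$ is bounded and positive and maps $H$ bijectively onto $D(t)$. The operator $z$ is bounded, and
$$q^2+z^*z=1. \tag{1}$$

Following Woronowicz, $t$ is **affiliated** with $A$, written $t\,\eta\,A$, if $z\in M$ and $qA$ is dense in $A$ ([W, Example 4]; see also [KS, §2.1]). Note that $z\in M$ implies $q=(1-z^*z)^{1/2}\in M$. This is the definition used in the proof in [GS]; see also Section 4.

**Theorem 1** (Gebhardt–Schmüdgen [GS, §5]). *Let $t$ be a closed densely defined operator on $H$, and let $\lambda\in\rho(t)$. Then $t\,\eta\,A$ if and only if $(t-\lambda)^{-1}\in M$ and both $(t-\lambda)^{-1}A$ and $(t^*-\bar\lambda)^{-1}A$ are dense in $A$.*

### Earlier proofs

The simplest proof of the full statement that I know in the literature is the one in [GS]. That paper attributes the theorem to a 2005 work of Schmüdgen, which I have not seen. Besides its computations, the proof in [GS] has four ingredients:

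1. Woronowicz's theorem that affiliation is invariant under translation, used to reduce to $\lambda=0$.
2. Woronowicz's theorem that $t\,\eta\,A$ implies $t^*\,\eta\,A$.
3. A comparison lemma: if $x,y\in M$, $xx^*\le cy$ for some $c>0$, and $xA$ is dense, then $yA$ is dense. Its proof uses a state annihilating a proper closed left ideal, the GNS representation, and the extension of that representation to $M$.
4. The observation that being a multiplier can be tested on dense subsets of $A$.

In each direction, the argument is carried out for $t$ and then repeated for $t^*$.

One can also approach the theorem through regular operators on Hilbert modules. That route combines translation invariance, the graph characterization and bounded transform of regular operators [L, Chs. 9–10], and the theory of their inverses [Ku, §5]. The work then lies in those results. For self-adjoint $t$ there is a short argument by functional calculus [KS, §2.1], which does not apply to general $t$.

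### What is new

The contribution is the proof. It rests on the observation that $(t-\lambda)^{-1}$ and $q$ differ by the bounded invertible factor $z-\lambda q$.

This removes ingredients 1–3 and keeps only the one-line observation 4, which is proved below. Every $\lambda$ is treated directly, and the bounded transform of $t^*$ never appears. The only C\*-algebra theory needed is that a unital C\*-subalgebra of $B(H)$ is closed under positive square roots and under those inverses that exist in $B(H)$.

## 2. Proof of Theorem 1

Let
$$S=\{x\in M: xA\text{ is dense in }A\}.$$
This set contains the invertible elements of $M$. It is closed under products, because a composition of continuous maps with dense range has dense range. Moreover, for $y\in B(H)$,
$$x\in S\ \text{ and }\ yx\in M\quad\Longrightarrow\quad yA\subseteq\overline{yxA}\subseteq A. \tag{2}$$

Put $r=(t-\lambda)^{-1}$ and $s=tr=1+\lambda r$. Since $r^*=(t^*-\bar\lambda)^{-1}$, we must prove
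$$z\in M\ \text{ and }\ q\in S\quad\Longleftrightarrow\quad r,r^*\in S .$$

Consider the bounded operator
$$w=(t-\lambda)q=z-\lambda q .$$
It is the composition of the bijections $q:H\to D(t)$ and $t-\lambda:D(t)\to H$, so it is invertible in $B(H)$. By construction,
$$rw=q,\qquad sw=z. \tag{3}$$

**Necessity.** Suppose $z\in M$ and $q\in S$. Then $w=z-\lambda q$ is an invertible element of $M$. Hence
$$r=qw^{-1}\in S,\qquad r^*=(w^*)^{-1}q\in S .$$

**Sufficiency.** Suppose $r,r^*\in S$, so that also $s\in M$. Substituting (3) into (1) gives $w^*(r^*r+s^*s)w=1$. Therefore
$$ww^*=(r^*r+s^*s)^{-1}$$
is an invertible element of $M$, and
$$q^2=r(ww^*)r^*\in S .$$
Taking the square root gives $q\in M$, and $qA\supseteq q^2A$ gives $q\in S$. Finally,
$$wq=(ww^*)r^*\in M,\qquad w^*r^*=q\in M .$$
Since $q,r^*\in S$, (2) yields $wA\subseteq A$ and $w^*A\subseteq A$. Thus $w\in M$, and so $z=sw\in M$. ∎

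This completes the proof. It depends on nothing in the remaining sections.

## 3. What else the argument gives

The proof never uses that $\lambda$ is a scalar. It works verbatim for any $\lambda\in M$ such that $t-\lambda:D(t)\to H$ is bijective, with $\lambda^*$ in place of $\bar\lambda$.

The sufficiency argument does not even need $r$ to be a resolvent. It applies to representations of $t$ as a quotient of bounded operators, a point of view found in Kaufman [Ka] and, for modules, in [GS, §4.3].

**Proposition 2.** *A closed densely defined operator $t$ is affiliated with $A$ if and only if there is a bounded bijection $r:H\to D(t)$ with $r,r^*\in S$ and $tr\in M$.*

*Proof.* If $t\,\eta\,A$, take $r=q$.

Conversely, $q^{-1}r$ is a closed, everywhere defined bijection of $H$, so it is invertible in $B(H)$. Its inverse $w$ satisfies (3) with $s=tr\in M$. The sufficiency argument of Section 2 now applies unchanged. ∎

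In particular, ingredient 1 of the earlier proof becomes a consequence of the new argument.

**Corollary 3** (Woronowicz [W]). *If $t\,\eta\,A$ and $m\in M$, then $(t+m)\,\eta\,A$.*

*Proof.* Apply Proposition 2 to $t+m$ with $r=q=(1+t^*t)^{-1/2}$. We have $q=q^*\in S$ and $(t+m)q=z+mq\in M$. ∎

## 4. A remark on the definition of affiliation

At the start of §5, the 2014 arXiv version of [GS] describes affiliation by the conditions
$$q^2\in M,\qquad tq^2\in M,\qquad q^2A\text{ is dense in }A. \tag{4}$$
Its proof of Theorem 1, however, uses Woronowicz's definition, as we have done. The distinction matters, because (4) is strictly weaker, and Theorem 1 would be false with (4) as the definition.

To see this, let $A$ be the algebra of norm convergent sequences of compact operators on $\ell^2$, acting diagonally on $\bigoplus_{n\ge1}\ell^2$. On the standard basis of $\ell^2$, define $ke_j=j^{-1}e_j$ and $ue_j=e_{j+1}$. Let $u_n$ be the unitary that permutes $e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto e_1$ and fixes the other basis vectors. Then $\|u_nk-uk\|\le 2/n$, so $(u_nk)_n\in A$.

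The operator $t=\bigoplus_n u_nk^{-1}$ has the bounded inverse $r=(ku_n^*)_n\in A$. Also
$$q^2=\bigl(k^2(1+k^2)^{-1}\bigr)_n\in A,\qquad tq^2=\bigl(u_nk(1+k^2)^{-1}\bigr)_n\in A .$$
The set $q^2A$ contains all eventually constant sequences of finitely supported matrices, so it is dense. Thus (4) holds.

On the other hand, the limit of every sequence in $r^*A$ has range orthogonal to $e_1$. So $r^*A$ is not dense, and $t$ is not affiliated with $A$.

Here $rA\supseteq r(tq^2)A=q^2A$ is dense. The example therefore also confirms the observation in [GS] that the second density condition in Theorem 1 cannot be omitted.

## Appendix. The $(a,a_*,b)$-transform

Another principal result of [GS] parametrizes graph regular operators by triples of bounded operators. There the parametrization is established by computations with unbounded operators, and the graph projection is recorded as a consequence. The proof is shorter if one starts from that projection, which is Stone's characteristic matrix [St].

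Let $E,F$ be Hilbert C\*-modules, and let $\mathcal L$ denote adjointable operators. A module map $t:D(t)\subseteq E\to F$ with $D(t)^\perp=0$ has an adjoint, determined from its graph $G(t)$ by
$$G(t)^\perp=\{(t^*y,-y):y\in D(t^*)\}.$$
Such a map is *graph regular* if $G(t)$ is orthogonally complemented, that is, if it is the range of a projection in $\mathcal L(E\oplus F)$.

Call $(a,a_*,b)\in\mathcal L(E)\times\mathcal L(F)\times\mathcal L(E,F)$ *admissible* if $a$ and $a_*$ are self-adjoint and injective, and
$$b^*b=a-a^2,\qquad bb^*=a_*-a_*^2,\qquad ab^*=b^*a_* . \tag{5}$$

**Theorem 4** ([GS, §4.2]). *The map*
$$t\mapsto(a,a_*,b)=\bigl((1+t^*t)^{-1},\ (1+tt^*)^{-1},\ t(1+t^*t)^{-1}\bigr)$$
*is a bijection from graph regular operators onto admissible triples. The projection onto $G(t)$ is*
$$p=\begin{pmatrix}a&b^*\\ b&1-a_*\end{pmatrix}. \tag{6}$$
*The adjoint $t^*$ is graph regular with triple $(a_*,a,b^*)$. Moreover, $\ker t=\ker b$ and $t=(ba^{-1})^{**}=(b^*a_*^{-1})^*$.*

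*Proof.* Every self-adjoint $p\in\mathcal L(E\oplus F)$ can be written uniquely in the form (6), and the relations (5) say exactly that $p^2=p$. Let $p$ be such a projection, with range $G$.

A projection $e$ annihilates $\xi$ if and only if $\langle\xi,e\xi\rangle=0$. Applying this to $p$ and $1-p$ gives
$$(x,0)\in G^\perp\iff ax=0,\qquad (0,y)\in G\iff a_*y=0 .$$
Thus $a_*$ is injective exactly when $G$ is the graph of an operator $t$. In that case, $a$ is injective exactly when $D(t)^\perp=0$. So (6) gives a bijection between admissible triples and graph regular operators. It remains to read off the formulas.

The first columns of $p$ and $1-p$ give $(ax,bx)\in G$ and $((1-a)x,-bx)\in G^\perp$ for all $x\in E$. This means
$$ta=b,\qquad t^*b=1-a . \tag{7}$$
Hence $(1+t^*t)a=1$. The operator $1+t^*t$ is injective, since $\langle x,(1+t^*t)x\rangle\ge\langle x,x\rangle$. Therefore $a=(1+t^*t)^{-1}$ and $b=t(1+t^*t)^{-1}$.

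The unitary $(x,y)\mapsto(-y,x)$ carries $G^\perp$ onto $G(t^*)$. It conjugates $1-p$ to the matrix (6) of the admissible triple $(a_*,a,b^*)$. So $t^*$ is graph regular with that triple. It follows that $t^{**}=t$ and $a_*=(1+tt^*)^{-1}$.

The operator $ba^{-1}$ has domain $aE$, with $(aE)^\perp=\ker a=0$, and graph $p(E\oplus0)\subseteq G$. If $\xi\perp p(E\oplus0)$, then $p\xi\in G\cap(0\oplus F)=0$, so $\xi\in G^\perp$. Hence $(ba^{-1})^*=t^*$, which gives $t=(ba^{-1})^{**}$. The same argument for $t^*$ gives $(b^*a_*^{-1})^*=t$.

Finally, if $tx=0$, then $p(x,0)=(x,0)$, so $bx=0$. If $bx=0$, then (7) gives $x=ax$, and so $tx=bx=0$. ∎
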